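# The Inagawa–Kurano criterion for toric surfaces of arbitrary Picard number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blow up a toric surface at the identity, and let $C$ be the strict transform of a one-parameter subgroup joining two fixed points. For weighted projective planes with $C^2<0$, Inagawa and Kurano proved that finite generation is equivalent to a lattice point condition. We prove a necessary and sufficient criterion, local along $C$, for every Picard number and every sign of $C^2$. It extends their finite generation theorem from triangles to polygons with any number of sides. We also construct, in every positive characteristic, toric surfaces of Picard number one whose blow-up has a non-finitely generated Cox ring.

## 1. Introduction

The field $K$ is algebraically closed, and has characteristic $0$ except in Theorem C and Section 7.

Let $X$ be a projective toric surface with torus coordinates $v,w$. Let $Y$ be its blow-up at $(1,1)$, with exceptional curve $E$. Let $C\subset Y$ be the strict transform of the closure of $\{w=1\}$. We assume throughout that this closure joins two torus-fixed points. Their affine charts are given by cones of exponents
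$$S=\{(\alpha,\beta):\alpha\ge0,\ \beta\in\alpha I\},\qquad T=-\{(\alpha,\beta):\alpha\ge0,\ \beta\in\alpha J\},$$
where $I=[s_1,s_2]$ and $J=[t_1,t_2]$ are rational intervals of positive length. The two corresponding cones of the fan can be separated by a line, so $I\cap J\neq\emptyset$. The intersection is a single point exactly when these cones share a ray. One has $C^2=1/|I|+1/|J|-1$ (see Section 6).

### Previous results

Let $\Delta$ be a rational triangle with vertices $(0,0)$, a primitive vector $(u,k)$, and a third point with abscissa in $(0,u)$. Count its lattice points in the columns $\alpha=1,\dots,u$, and sort the counts as $\ell'_1\le\dots\le\ell'_u$. The condition **EMU** says that $\ell'_i\ge i$ for all $i$.

* Inagawa and Kurano [IK, Theorem 1.2] proved that, if $X=X_\Delta$ is a weighted projective plane and $C^2<0$, then $\operatorname{Cox}(Y)$ is finitely generated if and only if EMU holds. This built on [GK1, He, KN]. Kurano [Ku, Theorem 1.2] extended it to all triangles with $C^2\le0$.
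* Beyond triangles, González and Karu [GK2, Theorem 2.1] gave a sufficient condition for non-finite generation for quadrilaterals with $C^2\le 0$. In the notation below, it treats $d=1$ and $f=1$. They expected that it could be generalized as He had done for triangles.
* In characteristic $p$, Kurano [Ku, Example 1.4] found a triangle with $C^2=0$ for which $\operatorname{Cox}(Y)$ is finitely generated exactly when $p=2$ or $3$.

### The general criterion

Let $C_n$ be the subscheme defined by $\mathcal O_Y(-nC)$. For $(m,k)\in\mathbb Z^2$, glue the trivial bundles on the two charts of $C_n$ by $v^mw^k$ and tensor with $\mathcal O(-mE)$. Call the result $L_{m,k}$. It is additive in $(m,k)$, and every line bundle on $Y$ of degree zero on $C$ restricts to some $L_{m,k}$.

A rational slope $\sigma=k/m\in I\cap J$, in lowest terms, is **good** if $L_{m,k}$ is trivial on every $C_n$.

Put $a_i=\#(iI\cap\mathbb Z)$ and $b_i=\#(iJ\cap\mathbb Z)$ for $i\geq 0$. Let $d$ be the least $n\ge1$ such that at least $n$ terms of the list $a_1,b_1,a_2,b_2,\dots$ are $\le n$. Put $d=\infty$ if there is no such $n$.

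If $2\le d<\infty$, there are unique $f,f'\ge1$ with $a_f=b_{f'}=d$, and $f+f'=d$ (Lemma 3). Set
$$g=\lceil fs_1\rceil-1,\quad h=\lfloor fs_2\rfloor+1,\quad g'=\lfloor f't_2\rfloor+1,\quad h'=\lceil f't_1\rceil-1 .$$
Then $h-g=g'-h'=d+1$. Put $e=g+g'=h+h'$, and let $\Pi$ be the quadrilateral with vertices
$$(0,0),\quad (f,g),\quad (d,e),\quad (f,h).$$
It is convex because $I\cap J\ne\emptyset$. We call $\Pi$ **thin** if $(f,g)$ or $(f,h)$ has lattice distance one from the line through $(0,0)$ and $(d,e)$. Equivalently,
$$\min(ef-dg,\ dh-ef)=\gcd(d,e).$$

**Theorem A.** *Let $\sigma\in I\cap J$ be rational.*

1. *If $d=1$, then $\sigma$ is good if and only if $\sigma\in\mathbb Z$.*
2. *If $2\le d<\infty$ and $\Pi$ is thin, then $\sigma$ is good if and only if $\sigma=e/d$.*
3. *In all other cases $\sigma$ is good.*

Theorem A makes each condition in the next theorem explicit.

**Theorem B.**

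1. *Let $P$ be a lattice polygon with unique leftmost and rightmost points $(0,0)$ and $(m,k)$. Suppose $P$ contains a vertical segment of length $>m$. Then*
$$R(P)=\bigoplus_{n\ge0}\{\zeta\in (v-1,w-1)^{nm}K[v^{\pm1},w^{\pm1}] : \operatorname{supp}\zeta\subset nP\}$$
*is finitely generated if and only if $k/m$ is good for $X=X_P$.*
2. *Let $X$ have any Picard number. If $C^2<0$, then $C$ can be contracted to a point of a $\mathbb Q$-factorial projective surface if and only if every rational slope in $I\cap J$ is good. If $C^2=0$, then $C$ is semiample if and only if $s_1/|I|+t_2/|J|$ is good. In both cases, if the condition fails then $\operatorname{Cox}(Y)$ is not finitely generated.*
3. *Let $X=X_\Delta$ for a triangle as above, with no assumption on $C^2$. Then $Y$ contains a curve disjoint from $C$ if and only if EMU holds.*

For triangles with $C^2\le0$, the existence of such a curve is equivalent to finite generation of $\operatorname{Cox}(Y)$ ([Cu], [Ku, Theorem 1.1]). So part 3 contains the criteria of [IK] and [Ku], which our proof does not use.

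The case $C^2>0$ also has an application. The classification of negative curves in [GGK, Theorem 1.1.B] concerns irreducible polynomials of multiplicity $u$ supported in $\Delta$. It assumes that $\Delta$ has at least $\binom{u+1}2+1$ lattice points. For $u\ge2$ such a polynomial restricts on $w=1$ to a nonzero multiple of $(1-v)^u$, so its curve misses $C$. By part 3, that assumption is automatic.

In higher Picard number we determine exactly the obstruction to finite generation carried by $C$. Other curves may carry further obstructions, so we do not claim a criterion for the whole Cox ring there.

**Examples.** Both of the following have $C^2<0$.

* For $I=[-\frac13,\frac73]$ and $J=[-\frac32,\frac14]$ we get $(d,e)=(5,0)$ and $(f,g)=(2,-1)$. Here $\Pi$ is thin, only the slope $0$ is good, and $\operatorname{Cox}(Y)$ is not finitely generated.
* For $I=[\frac13,\frac{16}5]$ and $J=[-\frac98,\frac12]$ we get $(d,e)=(11,5)$ and $(f,g)=(4,1)$. Here $\Pi$ is not thin, so all slopes are good. For triangles, EMU says that the denominator of the slope is at most $d$ (Section 6). Thus the literal analogue of EMU is not necessary for quadrilaterals.

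**Theorem C.** *Let $\operatorname{char}K=p>0$. Let $u>d\ge2$ be integers with $p\mid u$, $p\nmid d$, and $u\nmid(d-1)p^i$ for all $i\ge0$. Let $X$ be the toric surface of a triangle with slopes*
$$\frac1u,\qquad \frac1u+d,\qquad \frac1u-\frac d{d-1}.$$
*Then $\operatorname{Cox}(Y)$ is not finitely generated.*

One can take $(d,u)=(3,6)$ for $p=2$, and $(d,u)=(2,2p)$ for odd $p$. To my knowledge these are the first examples in characteristics $2$ and $3$ with $X$ of Picard number one. For larger Picard numbers see [CLTU].

**Credit for methods.** The use of the thickenings $C_n$, the two monoids in Lemma 3, and the linearity of the first obstruction come from [IK]. For triangles with $C^2<0$, the number $d$ and Lemma 3(i) are due to He [He]. The recurrence in Section 4 also occurs in [IK] and [GGK].

**Conventions.** Fractions are reduced and have positive denominators. We often use the *Farey property*: if two vectors with positive first coordinates form a basis of $\mathbb Z^2$, then every fraction strictly between their slopes has denominator at least the sum of those coordinates.

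Everything is compatible with integral shears $(\alpha,\beta)\mapsto(\alpha,\beta+c\alpha)$ and with the two coordinate reflections. The reflection $\alpha\mapsto-\alpha$ exchanges $f$ and $f'$.

## 2. The thickenings of $C$

Put $x=(w-1)/(v-1)$. Along the part of $C$ over the torus, $v$ and $x$ are coordinates, with $C=\{x=0\}$ and $E=\{v=1\}$. This part of $C_n$ is the spectrum of $F_n=K[v^{\pm1},x]/(x^n)$. We call $v=0$ and $v=\infty$ the left and right ends of $C$.

Expand $\varphi\in F_n$ as a Laurent series $\sum v^\alpha\varphi_\alpha$, with *columns* $\varphi_\alpha\in K[w]/(w-1)^n$. Then $\varphi$ is regular at the left end if and only if $\varphi_\alpha=0$ for $\alpha<0$ and, for $\alpha\geq0$,
$$\varphi_\alpha\in\operatorname{span}\{w^\beta:\beta\in S_\alpha\},\qquad S_\alpha:=\alpha I\cap\mathbb Z. \tag{1}$$
Indeed, these conditions define the image of $K[S\cap\mathbb Z^2]$ in $K[v,w]/(w-1)^n$. They are void when $a_\alpha\ge n$, hence for all large $\alpha$. The right end is symmetric.

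Up to a scalar, a trivialization of $L_{m,k}$ on $C_n$ is an element
$$\zeta\in(1-v)^m(1+xF_n)$$
such that $\zeta$ is regular at the left end and $v^{-m}w^{-k}\zeta$ is regular at the right end. For $\zeta=\sum_{\alpha=0}^mv^\alpha\zeta_\alpha$, the second condition is (1) with $S_\alpha$ replaced by
$$T_\alpha:=(k-(m-\alpha)J)\cap\mathbb Z .$$
In particular, an integer $c\in I\cap J$ is always good: take $\zeta=1-vw^c$.

Since $a_i-1=\lfloor is_2\rfloor+\lfloor-is_1\rfloor$, we have
$$a_{i+j}\ge a_i+a_j-1, \tag{2}$$
and likewise for $b$. Hence $d=1$ if and only if $\min(a_1,b_1)\le1$. If $d\geq 2$, both sequences are strictly increasing.

**Proof of Theorem A(1).** By symmetry assume $a_1\le1$. Let $m>0$, and let $\zeta=(1-v)^m(1+\varphi(v)x)$ trivialize $L_{m,k}$ on $C_2$. The conditions on the columns $\alpha\le0$ give $\varphi\in vK[v]$. Regularity at the right end says that $\varphi/(v-1)$ takes the value $k$ at infinity. So $\varphi=kv$, and $\zeta_1=-m-k(w-1)$. By (1), $I$ contains an integer $c$, and $k=mc$. The converse was noted above. ∎

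From now until Section 6 assume $d\ge2$. Put
$$\lambda_n=\#\{i\ge0:a_i\le n\},\qquad \mu_n=\#\{i\ge0:b_i\le n\}.$$
Then $d$ is the least $n\ge1$ with $\lambda_n+\mu_n\ge n+2$.

The span of $a$ consecutive powers of $w$ contains an element of order exactly $n$ at $w=1$ if and only if $a>n$. So by (1), the sheaf $\mathcal G_n=\mathcal O_Y(-nC)/\mathcal O_Y(-(n+1)C)$ is generated by $v^{\lambda_n}x^n$ at the left end, and by $v^{n-\mu_n}x^n$ at the right end. Therefore $C\cong\mathbb P^1$ and
$$\mathcal G_n\cong\mathcal O_{\mathbb P^1}(n-\lambda_n-\mu_n). \tag{3}$$

Let $\mathcal N$ be the nilradical of $\mathcal O_{C_n}$. The logarithm identifies $\ker(\operatorname{Pic}C_n\to\operatorname{Pic}C)$ with the vector space $H^1(\mathcal N)$. All $L_{m,k}$ lie in this kernel. Thus
$$\Lambda_n=\{(m,k):L_{m,k}\text{ is trivial on }C_n\}$$
is a *saturated* subgroup of $\mathbb Z^2$. Together with the proof for $d=1$, this shows that a slope is good as soon as some positive power of its bundle is trivial on all $C_n$.

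If $d=\infty$, then $H^1(\mathcal G_n)=0$ for all $n$, so every slope is good.

**Lemma 1.** *Let $1\le m\le d$, and let $Z_0,\dots,Z_m$ be intervals of integers with $|Z_\alpha|\ge\min(a_\alpha,b_{m-\alpha})$. There is a Laurent polynomial $\zeta=\sum_{\alpha=0}^m v^\alpha\zeta_\alpha(w)$ of multiplicity $m$ at $(1,1)$, with $\operatorname{supp}\zeta_\alpha\subset Z_\alpha$ and $\zeta(v,1)=(1-v)^m$.*

*Proof.* Start with any $\zeta$ satisfying the last two conditions, and treat $n=1,\dots,m-1$ in turn. Since $n<d$, the range $\lambda_n\le\alpha\le m-\mu_n$ contains at least $m-n$ consecutive integers. For these $\alpha$ we have $|Z_\alpha|>n$, so we may add multiples of $v^\alpha w^{\min Z_\alpha}(w-1)^n$ to $\zeta$. These $v^\alpha$ span $K[v]/(v-1)^{m-n}$. Hence we can make the coefficient of $(w-1)^n$ divisible by $(v-1)^{m-n}$ without changing the earlier coefficients. ∎

Such a $\zeta$ lies in $(1-v)^m(1+xF_n)$ for every $n$.

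**Lemma 2.** *Let $\sigma=k/m\in I\cap J$ with $m\le d$. Suppose $\sigma$ is the only fraction in $[s_1,t_2]$ with denominator $\le m$. Then $\sigma$ is good, and $Y$ contains a curve disjoint from $C$.*

*Proof.* The hypothesis gives $\min S_\alpha=\lceil\alpha\sigma\rceil=\min T_\alpha$ for $0\le\alpha\le m$. So one of $S_\alpha,T_\alpha$ contains the other, and Lemma 1 applies to $Z_\alpha=S_\alpha\cap T_\alpha$. The resulting $\zeta$ trivializes $L_{m,k}$ on every $C_n$, and the strict transform of $\{\zeta=0\}$ misses $C$. ∎

## 3. The quadrilateral $\Pi$

In Sections 3–5 we assume $2\le d<\infty$. We use the following result of White and Morrison–Stevens; see [MS] and [Re, (5.4)]. Braces denote fractional parts.

**Terminal Lemma.** *Let $n_1,\dots,n_4$ be integers prime to $f$, with $\sum_\nu\{in_\nu/f\}=2$ for all $0<i<f$. Then they split into two pairs, each with sum divisible by $f$.*

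Put $I^\circ=(g/f,h/f)$ and $J^\circ=(h'/f',g'/f')$. These open intervals contain $I$ and $J$ respectively. Let $W=I^\circ\cap J^\circ$.

**Lemma 3.**

(i) *$\lambda_n+\mu_n=n+1$ for $1\le n<d$. There are unique $f,f'\ge1$ with $a_f=b_{f'}=d$, and $f+f'=d$.*

(ii) *The integers $g,h,d$ are prime to $f$, and $I$ and $I^\circ$ contain the same fractions of denominator $\le f$. The same holds for $g',h',d,f',J,J^\circ$.*

(iii) *Modulo $f$, one of $-g\equiv1$, $-g\equiv d$, $d\equiv-1$ holds. Modulo $f'$, one of $g'\equiv1$, $g'\equiv d$, $d\equiv-1$ holds.*

*Proof.* (i) In $\mathbb Z_{\ge0}^2$ put
$$\mathcal A=\{(i,j):a_i>i+j\},\qquad \mathcal B=\{(i,j):b_j>i+j\}.$$
Both are monoids by (2). The set $\mathcal A$ is stable under increasing $i$ and decreasing $j$, and $\mathcal B$ under the opposite moves. Call $i+j$ the degree. By the definition of $d$, the union $\mathcal A\cup\mathcal B$ contains all points of degree $<d$ and misses some point $(f,f')$ of degree $d$.

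Let $0\ne(i,j)\in\mathcal A\cap\mathcal B$. If $i\le f$ and $j\le f'$, then $(f-i,f'-j)$ lies in one of the monoids, and hence so does $(f,f')$. If $i\le f$ and $j\ge f'$, then $(f,f')\in\mathcal A$. If $i\ge f$ and $j\le f'$, then $(f,f')\in\mathcal B$. All three are impossible, so $\mathcal A\cap\mathcal B$ has no nonzero point of degree $\le d$.

Counting points of degree $n$ now gives $\lambda_n+\mu_n=n+1$ for $1\le n<d$. Each of $\lambda,\mu$ increases by at most one at each step, so both increase at $n=d$. Hence $\lambda_d=f+1$, $\mu_d=f'+1$, and $a_f=b_{f'}=d$.

(ii) For $0<i<f$, the point $\rho_i=(i,a_i-i)$ has degree $<d$ and is not in $\mathcal A$, so it is in $\mathcal B$. The point $(f,f')-\rho_i$ has nonnegative coordinates and cannot be in $\mathcal B$, so it is in $\mathcal A$. Thus $a_i+a_{f-i}\ge d+1$, and (2) is an equality when $i+j=f$.

Also $a_{i+j}\le a_i+a_j$ for $i,j\geq1$ with $i+j\le f$. Otherwise $\rho_i+\rho_j$ would be a point of $\mathcal A\cap\mathcal B$ of degree $<d$.

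Consequently each of the three functions $\phi(i)=\lfloor is_2\rfloor$, $\lfloor-is_1\rfloor$, $a_i-1$ satisfies
$$\phi(i)+\phi(j)\le\phi(i+j)\le\phi(i)+\phi(j)+1\qquad(i+j\le f),$$
with equality on the left when $i+j=f$. Put $\epsilon(i)=i(\phi(f)+1)/f-\phi(i)$. Then $\epsilon(f)=1$ and $\epsilon(i)+\epsilon(f-i)=1$.

Let $0<i,j<f$. If $i+j\le f$, then $\epsilon(i+j)\le \epsilon(i)+\epsilon(j)$. If $i+j>f$, the right-hand inequality for $i=(f-j)+(i+j-f)$ gives $\epsilon(i+j-f)\le \epsilon(i)+\epsilon(j)$. So if $\epsilon(i)\le0$, repeated addition of $i$ modulo $f$ leads to $\epsilon(f)\le0$, which is false. Hence $0<\epsilon(i)<1$ for $0<i<f$.

For the three functions, $\phi(f)+1$ equals $h$, $-g$, $d$. So for $0<i<f$ the numbers $ih/f$, $-ig/f$, $id/f$ are not integers, and their integer parts are $\lfloor is_2\rfloor$, $\lfloor-is_1\rfloor$, $a_i-1$. With the definitions of $g$ and $h$, this proves (ii) for $I$. The proof for $J$ is the same.

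(iii) We have shown that $\lfloor ih/f\rfloor+\lfloor-ig/f\rfloor=\lfloor id/f\rfloor$ for $0<i<f$. Since $h-g=d+1$,
$$\{ih/f\}+\{-ig/f\}+\{-id/f\}+\{-i/f\}=2 .$$
Apply the Terminal Lemma, and argue in the same way modulo $f'$. ∎

**Lemma 4.** *We have $(d,e)\in\Lambda_{d+1}$. If $W$ contains a fraction of denominator $\le\min(f,f')$, then $(d,e)\in\Lambda_n$ for all $n$.*

*Proof.* For $(m,k)=(d,e)$ we have
$$S_f=T_f=\{g+1,\dots,g+d\}. \tag{4}$$
Apply Lemma 1 with $Z_\alpha=S_\alpha$ for $\alpha\le f$ and $Z_\alpha=T_\alpha$ for $\alpha\ge f$. Call the result $G$. On $C_{d+1}$ the left conditions are void for $\alpha>f$, and the right conditions are void for $\alpha<f$. So $G$ is a trivialization on $C_{d+1}$.

By Lemma 3(ii), the edges of $\Pi$ are primitive, and the sets $Z_\alpha$ together consist of $(0,0)$, $(d,e)$ and the interior lattice points of $\Pi$. Among the nonzero points of this set with least slope, let $z=(z_1,z_2)$ be the nearest to the origin. The triangle with vertices $(0,0)$, $(f,g)$, $z$ contains no other lattice point. So $(f,g)$ and $z-(f,g)$ form a basis of $\mathbb Z^2$.

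If $z_1>f$, then $z-(f,g)$ has slope $\ge g'/f'$. The Farey property then shows that all fractions in $W$ have denominator $>f$, contrary to the hypothesis. So $z_1\le f$ and $z\in S$. Hence the support of $G$ lies on or above the lower edge of $S$.

By the reflections, the same holds for the other three inequalities defining $S\cap((d,e)+T)$. Thus $G$ is a trivialization on every $C_n$. ∎

## 4. Classification

In Sections 4 and 5 we assume, by symmetry, that $f\le f'$. Write $N=\gcd(d,e)$, $(d,e)=N(m_0,k_0)$, and $\sigma_0=e/d$. Note that
$$k_0f-m_0g=m_0g'-k_0f'. \tag{5}$$

**Proposition 5.** *After a shear and possibly the reflection $\beta\mapsto-\beta$, one of the following holds.*

* **(F)** *$W$ contains a good slope $\sigma_1\ne\sigma_0$ of denominator $\le f$.*
* **(T1)** *$e=0$ and $g=-1$.*
* **(T2)** *$k_0f-m_0g=1$ and $ff'<m_0d$.*
* **(T3)** *$f=rg+1$, $f'=rf-1$ and $g'=f$, for integers $r,g\ge2$. Here $\sigma_0=1/r$ and $N=f+g$.*

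*In cases (T1)–(T3) we have $k_0f-m_0g=1$, so $\Pi$ is thin. In case (F) it is not thin.*

*Proof.* The assertion about (T1)–(T3) is immediate. If $\Pi$ is thin, we may reflect so that both sides of (5) equal $1$. By the Farey property, every fraction in $(g/f,g'/f')$ other than $\sigma_0$ then has denominator $>f$. This excludes (F). It remains to show that one of the four cases occurs.

**Case A: $W$ contains an integer.** Shear so that this integer is $0$. It lies in $I\cap J$ by Lemma 3(ii), so it is good. If $e\ne0$, then (F) holds.

Suppose $e=0$, and put $j=-g=g'\ge1$. After reflecting, $j\le h=d+1-j$, so $j\le f'$. Suppose $j\ge2$. Since $j$ is prime to $f$ and $f'$, we have $j<f'$ and $j\ne f$. Lemma 3(iii) modulo $f'$ then forces $f'\mid d+1$, so $f'=f+1$. Now $2\le j<f$ and $d\equiv1\pmod f$, which contradicts Lemma 3(iii) modulo $f$. So $j=1$, and (T1) holds.

**Case B: $W$ contains no integer.** Each of $I^\circ$ and $J^\circ$ contains an integer, so neither contains the other. After a reflection and a shear,
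$$W=(g/f,\ g'/f')\subset(0,1).$$
We claim that
$$g'=f,\qquad\text{and}\qquad f\mid f'+g\ \text{ or }\ f\mid f'+1. \tag{6}$$
This follows from Lemma 3(ii) and (iii). Since $\gcd(f,f')=1$, there are three possibilities.

* If $f=1$, then $d\equiv1\pmod{f'}$. All three alternatives modulo $f'$ give $g'=1$.
* If $f\ge2$ and $f'=f+1$, then $d\equiv1\pmod f$. All three alternatives modulo $f$ give $g=f-1$. Then $g/f<g'/f'<1$ forces $g'=f$.
* If $f\ge2$ and $f'\ge f+2$, then $f'\nmid d+1$. Also $g'\ne1$, because $g'/f'>g/f\ge1/f$. So $g'=f$. Since $(f-1)/f\ge f/f'$, we have $g\ne f-1$. The two remaining alternatives modulo $f$ are those in (6).

*Case B1: $f'+g=rf$ for an integer $r$.* Put
$$\delta=fg'-f'g=ef-dg=f^2-rff'+f'^2>0 .$$
If $\delta=1$, then $m_0=d$ and (T2) holds. Assume $\delta>1$. Then $r\ge2$, because $r=1$ forces $f=f'=1$.

Let $M(\alpha,\beta)=(r\alpha-\beta,\alpha)$ and $p_i=M^i(1,0)$. The map $M$ preserves the form $\alpha^2-r\alpha\beta+\beta^2$ and sends $(f,g)$ to $(f',g')$. We have
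$$p_{-1}=(0,-1),\qquad p_{i-1}+p_{i+1}=rp_i,\qquad \det(p_i,p_{i+1})=1.$$
The slopes of $p_0,p_1,\dots$ increase from $0$ to the smaller root of $t^2-rt+1$. Since $\delta>0$ and $f\le f'$, the slope $f/f'$ is below this root. Hence, for some $i\ge0$ and coprime integers $A,B\ge0$,
$$(f',g')=Ap_i+Bp_{i+1},\qquad (f,g)=Ap_{i-1}+Bp_i .$$
Both $A$ and $B$ are positive, because the form takes the value $1$ at each $p_i$ and the value $\delta>1$ at $(f',g')$.

So the slope $\sigma_1$ of $p_i$ lies in $W$ and has denominator $\le f$. In particular $i\ge1$. By the Farey property, all other fractions in $W$ have larger denominator. Since $[s_1,t_2]\subset W$, Lemmas 3(ii) and 2 show that $\sigma_1$ is good.

The vector $(d,e)=Ap_{i-1}+(A+B)p_i+Bp_{i+1}$ is proportional to $p_i$ only if $A=B=1$. In all other cases (F) holds. If $A=B=1$, then $(m_0,k_0)=p_i$, $k_0f-m_0g=1$, and $\delta=N=r+2$. The identity $\delta=d^2-(r+2)ff'$ gives $m_0d-ff'=1$, so (T2) holds.

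*Case B2: $f'=rf-1$, and B1 does not apply.* Then $g\ge2$ and $r\ge2$. From $g/f<f/f'$ we get $rg\le f$, and equality is excluded by $\gcd(f,g)=1$. Thus $r<f$ and
$$1/r\in W\subset(0,1/(r-1)).$$
So $1/r$ is good by Lemmas 3(ii) and 2. Finally, $\sigma_0=(f+g)/((r+1)f-1)$ equals $1/r$ exactly when $f=rg+1$. Hence (F) or (T3) holds. ∎

## 5. The obstruction in the thin case

**Proposition 6.** *In cases (T1)–(T3), $\Lambda_{d+1}\ne\mathbb Z^2$.*

*Proof in case (T2).* We show that $(f,g)\notin\Lambda_{d+1}$, by constructing a section that fails to be regular in exactly one monomial.

Take $(m,k)=(f,g)$, and note that $fg'-f'g=N$. Let $0\le\alpha<f$ and $j=f-\alpha$. Since $j\le f'$, Lemma 3(ii) gives
$$T_\alpha=(g-jg'/f',\ g-jh'/f')\cap\mathbb Z,$$
and, for $\alpha>0$,
$$S_\alpha=(g-jg/f,\ \alpha h/f)\cap\mathbb Z.$$
We claim that one of $S_\alpha,T_\alpha$ contains the other.

* If $\alpha=0$, the endpoints for $T_0$ are $-N/f'<0$ and $(f(d+1)-N)/f'>0$. So $S_0=\{0\}\subset T_0$.
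* If $\alpha>0$ and $j<m_0$, then $[jg/f,\,jg'/f')$ contains no integer, by (5) and the Farey property. So $\min S_\alpha=\min T_\alpha$.
* If $\alpha>0$ and $j\ge m_0$, then $S_\alpha\subset T_\alpha$. This is clear at the lower endpoints. At the upper endpoints,
$$\Big(g-\frac{jh'}{f'}\Big)-\frac{\alpha h}f=\frac{(d+1)(jd-ff')-jN}{ff'}>0,$$
because $jd-ff'\ge1+(j-m_0)d$ and $jN=d+(j-m_0)N$.

Apply Lemma 1 with $Z_\alpha=S_\alpha\cap T_\alpha$ for $\alpha<f$, and $Z_f=\{g\}$. The resulting $\zeta$ satisfies all regularity conditions except the left condition on $\zeta_f=\pm w^g$. That condition holds on $C_d$, as $a_f=d$. It fails on $C_{d+1}$, as $w^g,\dots,w^{g+d}$ are independent modulo $(w-1)^{d+1}$.

By (3) and Lemma 3(i), $H^0(\mathcal O_{C_d})=K$. So a trivialization on $C_{d+1}$ would, after scaling, have the form $\zeta+(1-v)^f\varphi(v)x^d$ with $\varphi\in K[v^{\pm1}]$. Regularity at the right end gives $\deg\varphi\le d-\mu_d=f-1$. The left conditions on the columns $\alpha<f$ give $\operatorname{ord}_0\varphi\ge f$. Hence $\varphi=0$, and the condition on column $f$ fails.

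*Proof in cases (T1) and (T3).* We show that $(0,1)\notin\Lambda_{d+1}$. Otherwise, taking logarithms gives
$$\log w=\varphi_1+\varphi_2\quad\text{in }F_{d+1},$$
with $\varphi_1$ regular at the left end and $\varphi_2$ regular at the right end.

Let $G$ be any polynomial of multiplicity $d$ at $(1,1)$ with support as in the proof of Lemma 4. For $\varphi\in F_{d+1}$, the product $\varphi G$ lies in $K[v^{\pm1},w]/(w-1)^{d+1}$. Define
$$\langle\varphi\rangle=\text{the coefficient of }v^f(w-1)^d\text{ in }w^{-g-1}\varphi G .$$
If $\varphi$ is regular at either end, then by (4) the column $(\varphi G)_f$ lies in the span of $w^{g+1},\dots,w^{g+d}$. In that case $\langle\varphi\rangle=0$. So it suffices to find $G$ with $\langle\log w\rangle\ne0$.

In case (T1), take $G=(1-v)^d$. Then $\langle\log w\rangle=\pm\frac1d\binom df\ne0$.

In case (T3), take $G=G_1^N$, where
$$G_1=\frac{v(1-w)^{r+1}-w(1-v)^{r+1}}{v-w}.$$
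This polynomial has multiplicity $r$ at $(1,1)$. It is supported in the triangle with vertices $(0,0)$, $(r,1)$, $(1,r)$. Since
$$[1/r,\,r]\subset I^\circ=(g/f,\ r+1+g/f),\qquad [-1,\,1/r]\subset J^\circ=(-1-1/f',\ f/f'),$$
the polynomial $G$ has the required support.

Up to sign, $\langle\varphi\rangle$ is the iterated residue of $\varphi\eta$, first along $C$ and then at $v=0$, where
$$\eta=\frac{G}{v^fw^g(w-1)^{d+1}}\,\frac{dv}v\wedge\frac{dw}w .$$
Put $y=vx/w$. Direct substitution gives
$$w=\frac{1-x}{1-y},\qquad G_1=(1-v)^r\,\frac{w(1-yx^r)}{1-x},\qquad \frac{dv}v\wedge\frac{dw}w=\frac{1-w}{1-x}\,\frac{dx}x\wedge\frac{dy}y .$$
Using $d=rN$ and $N=f+g$, we get
$$\eta=\pm\frac{(1-yx^r)^N}{x^{f'}y^f(1-x)^{N+1}}\,\frac{dx}x\wedge\frac{dy}y .$$
The iterated residue is unchanged when the coordinates $(v,x)$ are replaced by $(y/x,x)$, which agree with them on $C$. So $\pm\langle\log w\rangle$ is the coefficient of $x^{f'}y^f$ in
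$$\big(\log(1-x)-\log(1-y)\big)(1-yx^r)^N(1-x)^{-N-1}.$$

The first logarithm contributes nothing, since $rf>f'$. The second contributes
$$\sum_{i=0}^{f-1}(-1)^i\binom Ni q(f-i),\qquad q(t)=\frac1t\binom{N+rt-1}{N}=\frac r{N!}\prod_{l=1}^{N-1}(rt+l).$$
As $\deg q=N-1$, the same sum over $0\le i\le N$ is zero. As $rg\le N-1$, the polynomial $q$ vanishes at $-1,\dots,-g$, so the terms with $i>f$ vanish. Hence our sum is minus the term $i=f$, and
$$\langle\log w\rangle=\pm\frac rN\binom Nf\ne0 .\qquad∎$$

**Proof of Theorem A.** The cases $d=1$ and $d=\infty$ were settled in Section 2.

If $\Pi$ is not thin, then (F) holds. By Lemma 4, each saturated group $\Lambda_n$ contains vectors of the two different slopes $\sigma_0$ and $\sigma_1$. So $\Lambda_n=\mathbb Z^2$.

If $\Pi$ is thin, then Lemma 4 and Propositions 5 and 6 give $\Lambda_{d+1}=\mathbb Z(m_0,k_0)$. So no slope other than $\sigma_0$ is good. By (5), $\sigma_0$ is the only fraction in $(g/f,g'/f')$ of denominator $\le m_0$. If it lies in $I\cap J$, it is therefore good by Lemma 2. ∎

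## 6. Proof of Theorem B

The surface $Y$ is $\mathbb Q$-factorial, $H^1(\mathcal O_Y)=0$, and numerical and $\mathbb Q$-linear equivalence agree on $Y$.

**Lemma 7.** *Let $L$ be a Cartier divisor with $L^2>0$ and $L\cdot C=0$, and with positive degree on all other curves. Then $L$ is semiample if and only if some positive multiple of it is trivial on every $C_n$.*

*Proof.* A section of a multiple of $L$ that is nonzero at one point of $C$ vanishes nowhere on $C$. This proves necessity.

Conversely, $C^2<0$ by the Hodge index theorem. Write $L$ as an ample plus an effective $\mathbb Q$-divisor. Then Nakai's criterion for $L-\varepsilon C$, with $\varepsilon>0$ small, needs checking on only finitely many curves, where it holds. So $aL-bC$ is ample and Cartier for some $a,b>0$, and the stable base locus of $L$ lies in $C$.

For large divisible $j$, Serre vanishing gives $H^1(j(aL-bC))=0$. So a trivialization of $jaL$ on $C_{jb}$ lifts to a section on $Y$, and the stable base locus is empty. ∎

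**Part 1.** Let $H$ be the pullback of the ample divisor of $P$, and put $L=H-mE$. Then $R(P)$ is the section ring of $L$, and $L$ restricts to $L_{m,k}$.

A rational vertical segment of length $\ell>m$ in $P$ gives
$$L\sim_{\mathbb Q}\ell C+(\ell-m)E+B,$$
with $B$ effective and supported on the toric boundary. A curve disjoint from $E$ has positive degree for $L$, since it does for $H$. A curve $D\ne C,E$ meeting $E$ has $L\cdot D\ge(\ell-m)E\cdot D>0$. Also $L\cdot E=m$, $L\cdot C=0$, and $L^2\ge(\ell-m)m>0$.

The section ring of a nef and big divisor on a normal projective variety is finitely generated if and only if the divisor is semiample [La, Theorem 2.3.15]. Now apply Lemma 7. The same proof works for every polygon whose divisor $L$ satisfies the hypotheses of that lemma.

**Part 2.** A torus-invariant Cartier divisor is given by a character on each of the two charts. Let $(m,k)$ be the difference of these characters. The divisor has degree $m$ on $C$, and after subtracting $mE$ it restricts to $L_{m,k}$.

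The vectors $(m,k)$ that occur span $\mathbb Q^2$ if the two cones have no common ray. They span the line of slope $\sigma$ if $I\cap J=\{\sigma\}$. Hence all rational slopes in $I\cap J$ are good if and only if

$(*)$ every divisor in $C^\perp$ has a positive multiple that is trivial on all $C_n$.

Suppose $C^2<0$. For $A$ ample, put $L_A=A-\frac{A\cdot C}{C^2}\,C$. These classes span $C^\perp$, and their multiples satisfy the hypotheses of Lemma 7.

If $(*)$ holds, each $L_A$ is semiample and defines the contraction of $C$. All of $C^\perp$ then descends, so the target is $\mathbb Q$-factorial. Conversely, if the target is $\mathbb Q$-factorial, each divisor in $C^\perp$ is the pullback of its image, and $(*)$ holds. If $\operatorname{Cox}(Y)$ is finitely generated, then all nef divisors are semiample [HK]. This applies to the $L_A$ and gives $(*)$.

The class of the closure of $\{w=1\}$ is given on the two charts by the rational characters $-(1,s_1)/|I|$ and $(1,t_2)/|J|$. These are the vertices of the smallest translates of $S$ and $T$ containing $(0,0)$ and $(0,1)$. This proves the formula for $C^2$ in Section 1.

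Suppose $C^2=0$. For divisible $n$, the bundle $\mathcal O(nC)$ then restricts to $L_{n,n\sigma}$, where
$$\sigma=\frac{s_1}{|I|}+\frac{t_2}{|J|}=\frac{s_2}{|I|}+\frac{t_1}{|J|}\in I\cap J .$$
If $C$ is semiample, then $\sigma$ is good. If $\sigma$ is good, a trivialization of $\mathcal O(nC)$ on $C_n$ lifts to $Y$ because $H^1(\mathcal O_Y)=0$. So $|nC|$ has no base points. Since $C$ is nef, finite generation of $\operatorname{Cox}(Y)$ again forces the condition.

**Part 3.** After a reflection, $s_1=t_2=\sigma=k/u$. We show that both conditions are equivalent to $u\le d$. For $u=1$ all three statements hold, using the curve $vw^k=1$. So let $u\ge2$.

The column counts are $\ell_i=\min(a_i,b_{u-i})$. If $d=1$, two of them are $\le1$, so EMU fails. If $d\ge2$, all are positive, and for $n\ge1$ exactly $\min(u,\lambda_n+\mu_n-1)$ of them are $\le n$. EMU says that this number is $\le n$ for all $n<u$. That is equivalent to $u\le d$.

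If $u\le d$, Lemma 2 gives a curve disjoint from $C$. Conversely, such a curve spans the line $C^\perp$, so $\sigma$ is good. Then $d\ge2$ by Theorem A(1).

Suppose $u>d$. Since $I\cap J=\{\sigma\}$, case (F) of Proposition 5 cannot occur, so $\Pi$ is thin. Theorem A(2) gives $\sigma=e/d$, which contradicts $u>d$. ∎

## 7. Proof of Theorem C

Here $I=[\frac1u,\frac1u+d]$ and $J=[\frac1u-\frac d{d-1},\frac1u]$, so $C^2=0$. We have $a_1=d$, and $b_j=j+1$ for $j\le d-1$. So $d$ agrees with the invariant defined in Section 1, with $(f,g)=(1,0)$ and $e=1$. This is case (T2).

Formula (3), Lemmas 1–4 and the proof of Proposition 6 in case (T2) do not use the characteristic. By (3), the kernel of $\operatorname{Pic}C_{d+1}\to\operatorname{Pic}C$ is $H^1(\mathcal G_d)\cong K$, spanned by the class of
$$z=vx^d .$$
In this group $L_{d,1}$ is zero and $L_{1,0}$ is not. Since $p\nmid u-d$, the class of $L_{u,1}$ is nonzero.

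Let $U_1$ and $U_2$ be the subgroups of $1+xK[v^{\pm1}][[x]]$ consisting of elements regular to all orders at the left and right end, respectively. The bundle $L_{u,1}$ is generated by $(1-vw)^u$ on the left chart and by $w(1-v)^u$ on the right chart. So its transition function is $\xi=w(1+vx)^{-u}$, and
$$\xi=\xi_1\xi_2\,\big(1+cz+O(x^{d+1})\big),\qquad \xi_1\in U_1,\ \xi_2\in U_2,\ c\ne0 . \tag{7}$$

**Leading terms.** The *leading term* of $\gamma$ is the first nonzero term $\varphi(v)x^n$ of $\gamma-1$. Leading terms in $U_1$ involve only monomials $v^ix^n$ with $a_i>n$, which forces $n\le di$. Those in $U_2$ involve only monomials with $b_{n-i}>n$, which forces $n\ge di$.

For $n=di$, the two conditions read $u\mid i$ and $u\mid(d-1)i$. So only the monomials $z^{ju}$ can occur on both sides. If $u\nmid(d-1)i$, then $z^i$ occurs on neither side, and we call it a *gap*.

**Standard pairs.** The functions
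$$\tau_1=\frac{v^uw(1-w)^{du}}{(1-vw)^{du}},\qquad \tau_2=\frac{v^{-(d-1)u}w^{1-d}(w-1)^{du}}{(1-v^{-1})^{du}}$$
are regular at the left and right end, respectively. Both expansions begin with $z^u$, and $\tau_1/\tau_2=\xi^d$.

For $j=p^ij'\geq1$ with $p\nmid j'$, and for $\theta\in K^*$, consider the pair
$$\Big(\big(1+\theta(\tau_1\xi_1^{-d})^{j'}\big)^{p^i},\ \big(1+\theta(\tau_2\xi_2^{d})^{j'}\big)^{-p^i}\Big)\in U_1\times U_2 . \tag{8}$$
Its first entry has leading term $\theta^{p^i}z^{ju}$. By (7), the product of its entries has leading term
$$(\theta j'dc)^{p^i}z^{\kappa_j},\qquad \kappa_j=p^i(j'u+1).$$

**The contradiction.** Suppose $\operatorname{Cox}(Y)$ is finitely generated. Then the nef divisor $C$ is semiample, so $\xi^r\in U_1U_2$ for some $r\ge1$. By (7), there is a pair $(\gamma_1,\gamma_2)\in U_1\times U_2$ whose product has as leading term a nonzero multiple of $z^{\kappa_0}$. Here $\kappa_0$ is the largest power of $p$ dividing $r$.

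Since $p\mid u$, the numbers $\kappa_0,\kappa_1,\kappa_2,\dots$ are pairwise distinct. Each is congruent to a power of $p$ modulo $u$. By hypothesis, each $z^{\kappa_j}$ is therefore a gap.

Because the leading term of $\gamma_1\gamma_2$ is a gap, the leading terms of $\gamma_1$ and $\gamma_2$ must cancel. So the leading term of $\gamma_1$ is a multiple of some $z^{ju}$ with $ju<\kappa_0$. Multiply $(\gamma_1,\gamma_2)$ by the pair (8) for this $j$, choosing $\theta$ to cancel that term. The order of $\gamma_1-1$ increases strictly. The new product has as leading term a nonzero multiple of the gap $z^{\min(\kappa_0,\kappa_j)}$.

This step can be repeated indefinitely. Each step uses a strictly larger $j$, and the $\kappa_j$ are distinct. So the leading term of the product always remains a nonzero multiple of a gap $z^\kappa$ with $\kappa\le\kappa_0$. But then every index $j$ used satisfies $ju<\kappa_0$, which is impossible. ∎

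## References

[CLTU] A.-M. Castravet, A. Laface, J. Tevelev, L. Ugaglia, *Blown-up toric surfaces with non-polyhedral effective cone*, J. reine angew. Math. 800 (2023).

[Cu] S. D. Cutkosky, *Symbolic algebras of monomial primes*, J. reine angew. Math. 416 (1991), 71–89.

[GGK] J. González-Anaya, J. L. González, K. Karu, *Curves generating extremal rays in blowups of weighted projective planes*, J. London Math. Soc. 104 (2021), 1342–1362; arXiv:2002.07123.

[GK1] J. L. González, K. Karu, *Some non-finitely generated Cox rings*, Compos. Math. 152 (2016), 984–996.

[GK2] J. L. González, K. Karu, *Examples of non-finitely generated Cox rings*, arXiv:1708.09064.

[He] Z. He, *New examples and non-examples of Mori dream spaces when blowing up toric surfaces*, arXiv:1703.00819.

[HK] Y. Hu, S. Keel, *Mori dream spaces and GIT*, Michigan Math. J. 48 (2000), 331–348.

[IK] T. Inagawa, K. Kurano, *Some necessary and sufficient condition for finite generation of symbolic Rees rings*, arXiv:2204.01889.

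[KN] K. Kurano, K. Nishida, *Infinitely generated symbolic Rees rings of space monomial curves having negative curves*, Michigan Math. J. 68 (2019); arXiv:1705.09865.

[Ku] K. Kurano, *Infinitely generated symbolic Rees rings of positive characteristic*, arXiv:2508.04127.

[La] R. Lazarsfeld, *Positivity in Algebraic Geometry I*, Springer, 2004.

[MS] D. R. Morrison, G. Stevens, *Terminal quotient singularities in dimensions three and four*, Proc. Amer. Math. Soc. 90 (1984), 15–20.

[Re] M. Reid, *Young person's guide to canonical singularities*, Proc. Sympos. Pure Math. 46, Part 1 (1987), 345–414.
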